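\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fw}{\mathfrak w}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Pell conics and the undecidability of integral points on threefolds}
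\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm decides whether a smooth rational quasi-projective threefold over the Gaussian integers has an integral point. The same holds over the ring of integers of every imaginary quadratic field other than $\Q(\sqrt{-3})$. The threefolds are birational modifications of the product of a line with a tower of two Pell conics, and we prove more generally that they can simulate systems of divisibility conditions in any number of unknowns.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hilbert's tenth problem in small dimension}
In which dimensions can one decide whether a variety has an integral point? By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, no algorithm works in all dimensions, and it is a classical problem to find where undecidability begins. Matiyasevich showed that nine unknowns in the natural numbers suffice \cite{Jones}. For unknowns in $\Z$, Sun \cite{Sun11} obtained eleven, and Sun and Xie have recently obtained five (as reported in \cite[\S1]{SunQ}). Thus the problem is undecidable over $\Z$ in dimension $4$. Baker, Matiyasevich and Robinson expected three natural unknowns to suffice (see \cite[\S1]{Sun11}).

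The problem is also undecidable over the ring of integers of any number field \cite{KP,ABHS}, the quadratic case being due to Denef \cite{Denef}. Over $\Z[i]$ the number of unknowns has been lowered from $20$ \cite{MS} to $18$ \cite{DL}, $16$ \cite{SunK} and $13$ \cite{Zhang}. These proofs start from an equation over $\Z$ and add unknowns, so they cannot go below the dimension known over $\Z$.

We prove undecidability in dimension $3$. Let $K$ be an imaginary quadratic field with ring of integers $\OO$. By a \emph{smooth rational threefold over $\OO$} we mean an integral quasi-projective $\OO$-scheme whose generic fibre is smooth, $K$-rational and of dimension $3$. It is given to an algorithm by equations and inequations in a projective space.

\begin{theorem}\label{thm:H10}
Let $K\neq\Q(\sqrt{-3})$ be an imaginary quadratic field. There is no algorithm which decides, given a smooth rational threefold $\cX$ over $\OO$, whether $\cX(\OO)\neq\emptyset$.
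\end{theorem}

In particular, the height of the smallest integral point admits no computable bound. We know of no earlier undecidability result for integral points in dimension less than $4$ over any ring of integers.

\subsection{Divisibility systems}
We deduce Theorem \ref{thm:H10} from a result which realises certain arithmetic problems, in arbitrarily many unknowns, on threefolds. Write $K=\Q(\sqrt{-\kappa})$ with $\kappa\neq3$ squarefree. Call an integer $A>1$ \emph{admissible} if $A\equiv1\bmod6$ and $A^2-1$ is $3\kappa$ times a square. There are infinitely many such $A$, since $3\kappa$ is not a square. For $n\in\Z$ put
$$x_n+y_n\sqrt{A^2-1}=\bigl(A+\sqrt{A^2-1}\bigr)^n.$$

\begin{definition}\label{def:system}
A \emph{divisibility system} in unknowns $e_1,\dots,e_r$, where $r\geq2$, consists of finitely many conditions of the types
\begin{enumerate}
\item[(a)] $e_k\mid\lambda e_i-\lambda'e_j$, where $\lambda,\lambda'\in\{-1,1,2\}$,
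\item[(b)] $e_i=a_i$, where $a_i\equiv1\bmod6$ is a given integer,
\end{enumerate}
together with the condition
\begin{enumerate}
\item[(c)] $e_1$ and $e_2$ are squares.
\end{enumerate}
Its \emph{shape} is what remains on forgetting the values $a_i$. A \emph{solution} is a tuple of pairwise coprime integers $e_i\equiv1\bmod6$ satisfying the conditions. A solution is \emph{$(A,M)$-special} if all the $e_i$ are coprime to $M$ and, for $j=1,2$, we have $e_j=x_{12\ell_j}^{2j}$ for some $\ell_j\geq1$ coprime to $e_j$.
\end{definition}

The following is our main construction.

\begin{theorem}\label{thm:main}
Fix $K$ as in Theorem \ref{thm:H10}, and fix a shape. For every sufficiently large admissible $A$ there are an integer $M\geq1$ and an algorithm which attaches to each divisibility system $\Sigma$ of this shape a smooth rational threefold $\cX$ over $\OO$, such that the following hold.
\begin{enumerate}
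\item If $\cX(\OO)\neq\emptyset$, then $\Sigma$ has a solution.
\item If $\Sigma$ has an $(A,M)$-special solution, then $\cX(\OO)\neq\emptyset$.
\end{enumerate}
\end{theorem}

Some non-linear condition such as (c) is to be expected, because the existential theory of addition and divisibility is decidable \cite{Bel,Lip}. The gap between (1) and (2) does no harm, as the systems which we use have special solutions whenever the Diophantine problem they encode is soluble.

\begin{remark}
We do not show that the threefolds can be taken affine, so Theorem~\ref{thm:H10} does not give undecidability for a single equation in four unknowns. Nor does the proof work over $\Z$. It uses complex conjugation on $K$ twice: to impose different conditions at two primes above the same rational prime (Lemma~\ref{lem:index}), and to detect cancellation in a product from the fact that it is real (Proposition~\ref{prop:decode}).
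\end{remark}

\begin{question}
Is the existence of integral points undecidable for threefolds over $\Z$? Is it undecidable for surfaces over some ring of integers?
\end{question}

\subsection{Method of proof and related literature}
An integral point on a Pell conic has an index $m\in\Z$. Over this conic we place a second family of Pell conics, whose integral points have an index $n$. These two indices determine as many integers
$$e_i=\pm\gcd(im+1,\,n-m)$$
as we wish. The ideals generated by the Pell numbers of index $e_i$ are greatest common divisors of values of regular functions. We can therefore force a third coordinate $g$ to be a prescribed product of such Pell numbers, up to one of finitely many units. This is why no inequalities are needed. We then impose one congruence on $g$ for each unknown of the system, and show that each congruence splits into separate statements about the factors of $g$.

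The use of Pell equations whose parameters are congruent modulo suitable integers, and the recovery of an index from such congruences, go back to Matiyasevich and Robinson \cite{Mat,MR}. The moduli $im+1$ are those of G\"odel's $\beta$-function. The reductions in \cite{MR,Jones,Sun11} store the unknowns as the digits of one integer, whereas we store them in its factorisation. The principle that addition, divisibility and one relation of non-linear growth define multiplication is due to Kosovski\u{\i} \cite{Kos}. We prove the version which we need.

\subsection*{Outline of the paper}
In \S\ref{sec:prelim} we collect lemmas on Pell numbers and integral models. Theorem \ref{thm:main} is proved in \S\ref{sec:tower}. In \S\ref{sec:H10} we encode Diophantine equations by divisibility systems and deduce Theorem \ref{thm:H10}.

\subsection*{Notation}
We view $K$ inside $\CC$, and put $\zeta=e^{\pi i/3}$ and $L=K(\zeta)$. A bar denotes complex conjugation, and $v_\fp$ is the valuation at a prime $\fp$. For $a,b\in K$ and a non-zero ideal $\fw\subset\OO$, the congruence $a\equiv b\bmod\fw$ means that $v_\fp(a-b)\geq v_\fp(\fw)$ for all $\fp\mid\fw$.

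\section{Preliminaries}\label{sec:prelim}

\subsection{Pell equations}
For $n\in\Z$ define $X_n,Y_n\in\Z[G]$ by
$$X_n(G)+Y_n(G)\sqrt{G^2-1}=\bigl(G+\sqrt{G^2-1}\bigr)^n.$$
We have $X_n'=nY_n$, as well as $x_n=X_n(A)$ and $y_n=Y_n(A)$. The next lemma is standard.

\begin{lemma}\label{lem:Pell}
Let $G\in\OO$ with $|G|>2$. The solutions in $\OO$ of $s^2-(G^2-1)t^2=1$ are the pairs $\pm(X_n(G),Y_n(G))$ for $n\in\Z$.
\end{lemma}
\begin{proof}
With $(a,b)=(s+Gt,t)$ the equation reads $a^2-2Gab+b^2=1$, and the listed solutions become $\pm(Y_{n+1},Y_n)$. They include all solutions with $ab=0$, and are permuted by the involutions $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(2Gb-a,b)$. Suppose that $|a|\geq|b|\geq1$ and put $a'=2Gb-a=(b^2-1)/a$. Then $|a'|\leq2|b|^2/|a|\leq2|b|$. Hence $|a|>2|b|$, and so $|a'|<|b|$. We conclude by induction on $|a|^2+|b|^2$.
\end{proof}

Let $A$ be admissible. Put $\alpha=A+\sqrt{A^2-1}\in L$ and $\gamma=\alpha^2$, and define
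$$\psi_n=x_n+y_n\sqrt{-3(A^2-1)}\in\OO,\qquad [n]=\psi_n^5\,x_n.$$
Then $\overline{\psi_n}=\psi_{-n}$ and $|\psi_n|^2=4x_n^2-3$. Since $x_n^2\equiv1\bmod A^2-1$, both $x_n$ and $\psi_n$ are coprime to $A^2-1$. In particular they are coprime to $6\kappa$, and their prime factors lie over rational primes which are unramified in $L$. We have
\begin{equation}\label{eq:binomial}
\psi_n=\zeta\alpha^{-n}(\gamma^n-\zeta),\qquad 2x_n=\alpha^{-n}(\gamma^n+1).
\end{equation}
Thus $[n]=\Psi(\gamma^n)$ and $x_{12n}=\chi(\gamma^n)$, where
$$\Psi(U)=\tfrac12\zeta^5U^{-3}(U-\zeta)^5(U+1),\qquad\chi(U)=\tfrac12(U^6+U^{-6}).$$
Note that $\Psi(1)=1$.

\begin{lemma}\label{lem:gcd}
Let $u,k\in\Z$ with $u\equiv1\bmod6$, and let $e=\pm\gcd(u,k)$, with the sign chosen so that $e\equiv1\bmod6$. For any positive or negative divisor $\lambda$ of $12$, we have the equalities of ideals
$$(\psi_{\lambda u},y_{72k})=(\psi_{\lambda e}),\qquad(x_{\lambda u},y_{72k})=(x_{\lambda e}).$$
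\end{lemma}
\begin{proof}
We may work in $\OO_L[1/(A^2-1)]$. By \eqref{eq:binomial} we must show that $(\gamma^{\lambda u}-\omega,\gamma^{72k}-1)=(\gamma^{\lambda e}-\omega)$ for $\omega\in\{\zeta,-1\}$. The left side is contained in the right, as $\omega^6=1$ and $u/e\equiv1\bmod6$. Modulo the left side we have $\gamma^{72u}=\gamma^{72k}=1$, hence $\gamma^{72e}=1$. Raising $\gamma^{\lambda u}=\omega$ to a power inverse to $u/e$ modulo $72$ gives $\gamma^{\lambda e}=\omega$.
\end{proof}

For $z\equiv1\bmod6$ we have $\psi_1\mid\psi_z$, and we put
$$\fw(z)=(\psi_z/\psi_1)\subset\OO.$$
As $\gamma^z\equiv\zeta\bmod\fw(z)\OO_L$, the class of $[n]$ modulo $\fw(z)$ depends only on $n\bmod6z$, and that of $x_{12n}$ only on $n\bmod z$.

\begin{lemma}\label{lem:primes}
Let $z\equiv1\bmod6$ be coprime to $4A^2-3$. Let $\fp\mid\fw(z)$, and let $\fP$ be a prime of $L$ above $\fp$.
\begin{enumerate}
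\item The order of $\gamma$ modulo $\fP$ is $6h$, where $h\mid z$ and $h>1$.
\item If $\fp\mid x_n$, then $n\equiv3\bmod6$. If $\fp\mid\psi_n$, then $n\equiv1\bmod6$ and $h\mid n$.
\item We have $v_\fP(\alpha^{12z}-1)=v_\fp(\psi_z)=v_\fp(\fw(z))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\gamma^z\equiv\zeta$ has order $6$, the order of $\gamma$ is $6h$ with $h\mid z$. If $h=1$, then $\gamma\equiv\zeta$, so $\fp$ divides $\psi_1$ and hence $4A^2-3$. But then $(\gamma^z-\zeta)/(\gamma-\zeta)\equiv z\not\equiv0\bmod\fP$, which contradicts $\fp\mid\fw(z)$. For (2), raise the congruence $\gamma^n\equiv-1$ or $\gamma^n\equiv\zeta$ to the powers $z$ and $6$. Part (3) follows, since $\fp\nmid\psi_1$ and the sixth roots of unity are distinct modulo $\fP$.
\end{proof}

\subsection{Integral models}
Let $\cV$ be an affine $\OO$-scheme of finite type with smooth integral generic fibre $V$. A \emph{valuation condition} on $\cV$ is a formula $\Phi$ built, using only ``and'' and ``or'', from finitely many inequalities $v(f_i)\geq v(h_i)$. Here $f_i,h_i$ are regular functions on $\cV$, and no $h_i$ vanishes identically on $V$. A point $P\in\cV(\OO)$ \emph{satisfies} $\Phi$ if the formula holds at $P$ for $v=v_\fp$, for every $\fp$.

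\begin{lemma}\label{lem:model}
One can compute an integral quasi-projective $\OO$-scheme $\cX$ with a morphism $\cX\to\cV$, whose generic fibre is smooth and birational to $V$, such that:
\begin{enumerate}
\item the image of any point of $\cX(\OO)$ satisfies $\Phi$;
\item any $P\in\cV(\OO)$ which satisfies $\Phi$, with all $h_i(P)\neq0$, lifts to $\cX(\OO)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the closure in $V\times\prod_i\PP^1$ of the graph of the maps $(f_i:h_i)$. Algorithmic resolution of singularities in characteristic $0$ \cite{BM} gives a projective resolution $\widetilde V$ of it which is an isomorphism over the locus $\prod h_i\neq0$. Let $\overline\cX$ be the closure of $\widetilde V$ in some $\cV\times\prod_i\PP^1\times\PP^N$. Let $\mathcal U_i\subset\overline\cX$ be the open set on which the $i$th map to $\PP^1$ avoids $(1:0)$. Define $\cX$ by taking unions and intersections of the $\mathcal U_i$ as prescribed by $\Phi$.

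A section of $\overline\cX$ lies in $\cX$ if and only if its reduction at every $\fp$ does. If the reduction lies in $\mathcal U_i$, then $v_\fp(f_i)\geq v_\fp(h_i)$ at the image point, and the converse holds if $h_i\neq0$ there. Finally, a point $P$ as in (2) lifts to a section of $\overline\cX$, because $\overline\cX\to\cV$ is proper.
\end{proof}

\subsection{Divisors on the unit circle}
For $R\in\CC(T)^\times$, let $\overline R$ be obtained by conjugating the coefficients, and let $\partial R$ be the divisor of $R/\overline R$ on $\CC^\times$. By a \emph{monomial} we mean either $1$, or $\eta T^k$ with $|\eta|=1$ and $k\neq0$.

\begin{lemma}\label{lem:circle}
Let $U,U'$ be monomials.
\begin{enumerate}
\item If $\partial\Psi(U)=\partial\Psi(U')$, then $U=U'$.
\item If $\partial\Psi(U)-\partial\Psi(U')=\partial\Psi(T^k)-\partial\Psi(T^{-k})$ with $k\geq1$, then $U=T^k$.
\end{enumerate}
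\end{lemma}
\begin{proof}
For $\omega\in\{\zeta,-1\}$ let $Z(U,\omega)$ be the set of solutions of $U(T)=\omega$, and let $E(U,\omega)$ be the divisor $Z(U,\omega)-\overline{Z(U,\omega)}$. Its multiplicities are $0$ or $\pm1$, and
$$\partial\Psi(U)=5E(U,\zeta)+E(U,-1).$$
For $U=\eta T^k$ the set $Z(U,\omega)$ is a coset of the $|k|$th roots of unity. It equals its conjugate if $\omega/\eta=\pm1$, and is disjoint from it otherwise. So $E(U,\zeta)$ and $E(U,-1)$ both vanish only for $U=1$. The relations in (1) and (2) have at most four terms, so by the factor $5$ they hold for $E(\cdot,\zeta)$ and $E(\cdot,-1)$ separately.

(1) We may assume that $U=\eta T^k$. Comparing a non-zero $E(U,\omega)$ with $E(U',\omega)$ shows that either $U'=U$ or $U'=\eta'T^{-k}$. In the second case, for each $\omega$ the numbers $\omega/\eta$ and $\eta'/\omega$ are equal or both real. Hence $\eta\eta'=\pm\omega^2$ for both values of $\omega$, which is impossible as $\zeta^2\neq\pm1$.

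(2) Put $U''(T)=U'(1/T)$, so that $E(U'',\omega)=-E(U',\omega)$. Then
$$E(U,\zeta)+E(U'',\zeta)=2E(T^k,\zeta),\qquad E(U,-1)+E(U'',-1)=0.$$
The two terms on the left of the first relation agree with $E(T^k,\zeta)$ on its support, and are opposite elsewhere. So the cosets $Z(U,\zeta)$ and $Z(U'',\zeta)$ meet and have the same size. They are thus equal, and hence both equal $Z(T^k,\zeta)$. Therefore $U,U''\in\{T^k,\zeta^2T^{-k}\}$. As $E(T^k,-1)=0\neq E(\zeta^2T^{-k},-1)$, the second relation gives $U=T^k$.
\end{proof}

\section{Towers of Pell conics}\label{sec:tower}
In this section we prove Theorem \ref{thm:main}. Fix a shape with unknowns $e_1,\dots,e_r$, which we call the \emph{main} unknowns. We use the same letter for an unknown and for its value.

\subsection{Preparations}
We first introduce \emph{auxiliary} unknowns, and declare each of them to be \emph{pinned} at certain main unknowns.
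\begin{itemize}
\item For each condition $w\mid\lambda e-\lambda'e'$ of type (a), we add a \emph{partner} $f$ of $e$, pinned at $w$ and $e$, and a partner $f'$ of $e'$, pinned at $w$ and $e'$.
\item For $j=1,2$, we add a partner $f_j$ of $e_j$, pinned at $e_j$, and an unknown $b_j$, pinned at every main unknown except $e_j$.
\end{itemize}
For each auxiliary unknown $f$ we add one further unknown $f^*$, its \emph{twin}. List all the unknowns as $e_1,\dots,e_r,\dots,e_\nu$.

Let $z$ be a main unknown. Put $\pi(f)=1$ if $f$ is pinned at $z$, and $\pi(f)=0$ otherwise. Table \ref{tab:blocks} defines expressions $B$, which we call \emph{blocks}, and their \emph{targets} $B_z\in K^\times$. The targets do not depend on the values of the unknowns.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{c|c|c|c}
Type & One for each & Block $B$ & Target $B_z$\\ \hline
I & $w\mid\lambda e-\lambda'e'$ & $\dfrac{[6\lambda e]\,[6\lambda'f']}{[6\lambda f]\,[6\lambda'e']}$ & $[6\lambda]^{-\pi(f)}[6\lambda']^{\pi(f')}$\\
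II & auxiliary $f$ & $[6f]/[6f^*]$ & $([6]/[-6])^{\pi(f)}$\\
III & $j=1,2$ & $\dfrac{[e_j]}{[f_j]\,x_{12b_j}^{10j}}$ & $[1]^{-\pi(f_j)}\,x_{12}^{-10j\pi(b_j)}$
\end{tabular}
\medskip
\caption{The blocks and their targets at $z$}
\label{tab:blocks}
\end{table}

Order the blocks and give them positive integer weights $c(B)$, each more than $100$ times the sum of the preceding ones. Take the weights $c_1,c_2$ of the two blocks of type III to be odd, and all other weights to be even. Put
$$\Pi=\prod_BB^{c(B)},\qquad\Pi_z=\prod_BB_z^{c(B)}.$$
Let $c_z=c_j$ if $z$ is the unknown $e_j$ with $j\in\{1,2\}$, and let $c_z=0$ for the other main unknowns. For a unit $\upsilon\in\OO^\times$ we consider the congruences
\begin{equation}\label{eq:test}
\upsilon\,\Pi\cdot\bigl(z^5/[z]\bigr)^{c_z}\equiv\Pi_z\bmod\fw(z)\qquad\text{for all main unknowns }z.
\end{equation}
They will only be used when
\begin{equation}\label{eq:coprime}
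e_1,\dots,e_\nu\text{ are pairwise coprime, coprime to $M$, and }\equiv1\bmod6,
\end{equation}
where $M$ is a multiple of $4A^2-3$. Lemma \ref{lem:primes} then shows that every factor in Table~\ref{tab:blocks} is a unit at the primes dividing $\fw(z)$, apart from the factor $[z]$ which is removed in \eqref{eq:test}.

\begin{lemma}\label{lem:encode}
Let $M$ be a multiple of $4A^2-3$. Any $(A,M)$-special solution extends to a tuple $e_1,\dots,e_\nu$ satisfying \eqref{eq:coprime} and \eqref{eq:test}, with $\upsilon=1$.
\end{lemma}
\begin{proof}
We prescribe residues modulo each main unknown $z$. If $f$ is pinned at $z$, take $f\equiv1$ and $f^*\equiv-1$. If a partner $f$ of $e$ is not pinned at $z$, take $f\equiv f^*\equiv e$. Finally take $b_j\equiv b_j^*\equiv\ell_j\bmod e_j$. All these residues are units. By Dirichlet's theorem they are realised by distinct large primes congruent to $1$ modulo $6$.

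Now reduce modulo $\fw(z)$. We have $[6\lambda z]\equiv1$, and $[6\lambda e]\equiv[6\lambda'e']$ whenever $z\mid\lambda e-\lambda'e'$. Hence $B\equiv B_z$ for every block, except for the $j$th block of type III when $z$ is $e_j$. For that block $x_{12b_j}^{10j}\equiv x_{12\ell_j}^{10j}=z^5$, so $B\cdot z^5/[z]\equiv[1]^{-1}=B_z$.
\end{proof}

The converse is the heart of the proof.

\begin{proposition}\label{prop:decode}
For every sufficiently large admissible $A$, there is a multiple $M$ of $6\cdot\nu!\,(4A^2-3)$ such that \eqref{eq:coprime} and \eqref{eq:test} imply all the conditions of types \textup{(a)} and \textup{(c)}.
\end{proposition}
\begin{proof}
For each main unknown $z$ we can write
$$\frac{\Pi}{[z]^{c_z}\,\Pi_z}=\frac{P}{P'}(\gamma,\gamma^{e_1},\dots,\gamma^{e_\nu}).$$
Here $P$ and $P'$ are Laurent polynomials over $\Z[\zeta]$ which do not depend on $A$. They are products of powers of $2$ and of the factors $2\Psi$ and $2\chi$ coming from Table \ref{tab:blocks}, with $[z]$ omitted. Let $C\geq1$ be an integer bounding the sum of the absolute values of the exponents in any of their terms, for all $z$. Put $D=8C$.

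Fix a main unknown $z$. We prove the conditions of type (a) with modulus $z$, and that $z$ is a square if $c_z\neq0$. We may assume that $z\neq1$. We shall take $M$ divisible by all primes up to a bound $z_0\geq\max(6\kappa,D^\nu)$, chosen in terms of $A$. Then all prime factors of $z$ exceed $z_0$, and $|z|>z_0$.

\textbf{Step 1: The congruence is an equality.}
By Dirichlet's approximation theorem, there are integers $1\leq d\leq D^\nu$ and $q_e,r_e$ such that
$$de=q_ez+r_e,\qquad|r_e|\leq|z|/D,$$
for all $\nu$ unknowns $e$. As $d$ is coprime to $z$, we have $r_e=0$ only for the unknown $z$ itself. Put
$$\beta=\gamma^{1/d}>1,\qquad\xi=e^{\pi i/3d},\qquad L'=L(\beta,\xi),\qquad U_e=\xi^{q_e}T^{r_e}.$$
Thus $U_z=\xi^d=\zeta$. Let $p,p'\in\CC[T^{\pm1}]$ be obtained from $P,P'$ by substituting $(T^d,U_{e_1},\dots,U_{e_\nu})$. The constant $U_z$ occurs in them only through $\Psi(U_z^{6\lambda})=1$. So $p$ and $p'$ are non-zero, and all their zeros in $\CC^\times$ lie on the unit circle.

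The algebraic integer $\beta^z-\xi$ divides $\gamma^z-\zeta$, and modulo it we have $\gamma^e\equiv U_e(\beta)$. By \eqref{eq:test} it therefore divides the algebraic integer
$$\Theta=\psi_1\cdot\bigl(\upsilon z^{5c_z}p(\beta)-p'(\beta)\bigr).$$
Half of the embeddings of $L'$ send $\beta$ to a number of absolute value $\beta$, and half to one of absolute value $1/\beta$. So once $\beta^{|z|}\geq2$, the geometric mean of the absolute values of the conjugates of $\beta^z-\xi$ is at least $\frac12\beta^{|z|/2}$. On the other hand, every conjugate of $\Theta$ has absolute value at most $C'|z|^{5c_z}\beta^{|z|/8}$, where $C'$ depends only on $A$ and the shape. Since $\beta\geq\gamma^{1/D^\nu}$, comparing norms gives $\Theta=0$ if $z_0$ is large enough. Thus
\begin{equation}\label{eq:exact}
\upsilon z^{5c_z}p(\beta)=p'(\beta).
\end{equation}

\textbf{Step 2: Separating the blocks.}
As $z$ and $\beta$ are real, \eqref{eq:exact} shows that the Laurent polynomial $\upsilon\,p\,\overline{p'}-\overline\upsilon\,\overline p\,p'$ vanishes at $\beta$. Its coefficients are sums of boundedly many roots of unity of bounded order, so they lie in a finite set independent of $A$ and of the values of the unknowns. The roots of the non-zero Laurent polynomials with coefficients in a finite set are bounded. Hence, if $A$ is large enough, this polynomial is zero, and $\partial(p/p')=0$.

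Write $p/p'=\prod_BR_B^{c(B)}$, where $R_B(T)$ is the contribution of $B/B_z$. The multiplicities of each $\partial R_B$ are at most $36$ in absolute value. Our choice of weights therefore gives
\begin{equation}\label{eq:separate}
\partial R_B=0\qquad\text{for every block }B.
\end{equation}

\textbf{Step 3: Divisibility.}
Let $f$ be pinned at $z$. By \eqref{eq:separate} for its block of type II and Lemma \ref{lem:circle}(2), we have $U_f^6=T^{6d}$. So $r_f=d$, whence $f\equiv1\bmod6z$ and $6d\mid q_f$. This shows that
\begin{equation}\label{eq:pinned}
U_f=T^d\qquad\text{whenever $f$ is pinned at $z$.}
\end{equation}
Consider a condition $z\mid\lambda e-\lambda'e'$. Both of its partners are pinned at $z$, so its block has $R_B=\Psi(U_e^{6\lambda})/\Psi(U_{e'}^{6\lambda'})$. By \eqref{eq:separate} and Lemma \ref{lem:circle}(1) we get $\lambda r_e=\lambda'r_{e'}$. Thus $z\mid d(\lambda e-\lambda'e')$, and the condition holds.

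\textbf{Step 4: Squares.}
Let $z$ be $e_j$, where $\{j,k\}=\{1,2\}$. Then $f_j$ and $b_k$ are pinned at $z$. By \eqref{eq:pinned}, the two blocks of type III have
$$R_B=\chi(U_{b_j})^{-10j}\qquad\text{and}\qquad R_B=\Psi(U_{e_k})/\Psi(U_{f_k}).$$
The first is a square, and the second is $1$ by \eqref{eq:separate} and Lemma \ref{lem:circle}(1). All other blocks have even weight, and $5c_z$ is odd. So \eqref{eq:exact} shows that $\upsilon z$ is a square in $L'$. As $\gamma$ is a unit, $L'/\Q$ is unramified outside $6\kappa d$, in particular at the primes dividing $z$. Hence $|z|$ is a square. Finally $z>0$, because $z\equiv1\bmod3$.
\end{proof}

\subsection{The threefold}
Fix $A$ and $M$ as in Proposition \ref{prop:decode}. Let $\cV\subset\mathbb A^5_\OO$, with coordinates $(s_1,t_1,s_2,t_2,g)$, be given by
$$s_1^2-(A^2-1)t_1^2=1,\qquad s_2^2-(G^2-1)t_2^2=1,$$
where $G\in\OO[s_1,t_1]$ is defined as follows. At an integral point of the first conic we have $(s_1,t_1)=\pm(x_l,y_l)$, by Lemma \ref{lem:Pell}. Put
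$$m=Ml,\qquad m_i=im+1\quad(1\leq i\leq\nu).$$
The $m_i$ are congruent to $1$ modulo $M$, and are pairwise coprime since $\nu!\mid M$. As $M$ is even, for fixed $a,b\in\Z$ the addition formulae express $x_{am+b}$, $y_{am+b}$ and $\psi_{am+b}$ as polynomials in $s_1,t_1$ over $\OO$. We set
$$G=A+\varepsilon,\qquad\varepsilon=\prod_{i=1}^\nu\Bigl(\psi_{-m_i}^2\prod_{\lambda\in\{1,6,-6,12\}}\psi_{\lambda m_i}\,x_{\lambda m_i}\Bigr).$$
The generic fibre of $\cV$ is a smooth integral threefold. It is rational, as both conics have the point $(1,0)$.

At an integral point we have $|\varepsilon|\geq x_{12}>A+2$, so $|G|>2$. By Lemma \ref{lem:Pell}, the regular functions $X=2s_2^2-1$ and $Y=2s_2t_2$ take the values $X_n(G)$ and $Y_n(G)$ for some even $n$. Every triple $(m,n,g)\in M\Z\times2\Z\times\OO$ arises in this way. The regular function
$$\Delta=Y_{72n}(G)\,x_{72m}-X_{72n}(G)\,y_{72m}$$
is congruent to $y_{72(n-m)}$ modulo $\varepsilon$. To the point we attach the integers
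\begin{equation}\label{eq:ei}
e_i=\pm\gcd(m_i,n-m)\equiv1\bmod6,
\end{equation}
which satisfy \eqref{eq:coprime}. For $\lambda\in\{\pm1,\pm6,12\}$, Lemma \ref{lem:gcd} gives
\begin{equation}\label{eq:visible}
(\psi_{\lambda e_i})=(\psi_{\lambda m_i},\Delta),\qquad(x_{\lambda e_i})=(x_{\lambda m_i},\Delta).
\end{equation}
So the ideals $(\Pi)$, $\fw(z)$ and $\overline{\fw(z)}$ can be read off from regular functions. To impose \eqref{eq:test} we also need the residue of $z$ itself. This comes from the rational functions
$$\mu_j=1+j\,\frac{X-x_m}{\varepsilon Y},\qquad j=1,2.$$

\begin{lemma}\label{lem:index}
Consider an integral point of $\cV$, and let $z=e_j$ with $j\in\{1,2\}$. Let $\fp\mid\fw(z)$ lie over the rational prime $p$. Put $\sigma=v_\fp(\fw(z))$ and $\sigma'=v_\fp(\psi_{m_j})\geq\sigma$. The inequality
\begin{equation}\label{eq:conj}
v_{\overline\fp}(X-x_m)\geq2v_{\overline\fp}(\psi_{-m_j})
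\end{equation}
holds if and only if $p^{2\sigma'}\mid x_n-x_m$. If it holds, then $v_\fp(Y)=0$ and $\mu_j\equiv m_j\bmod\fp^\sigma$. If in addition $p\nmid m_j$, then
$$\frac{\mu_j^5}{[m_j]}\cdot\frac{[z]}{z^5}\equiv1\bmod\fp^\sigma.$$
\end{lemma}
\begin{proof}
The right side of \eqref{eq:conj} is $2\sigma'$, and $X\equiv x_n\bmod\psi_{-m_j}^2$. Since $x_n-x_m\in\Z$ and $p$ is unramified, the first claim follows.

Assume \eqref{eq:conj}, and take $\fP$ and $h$ as in Lemma \ref{lem:primes}. The odd number $h>1$ divides $n-m$ and is coprime to $m$. So it divides neither $n$ nor $n+m$, and both $y_n$ and $\alpha^{n+m}-1$ are units at $\fP$. From
\begin{equation}\label{eq:difference}
2(x_n-x_m)=\alpha^{-n}(\alpha^{n+m}-1)(\alpha^{n-m}-1)
\end{equation}
we obtain $(\alpha^{12z})^{(n-m)/z}\equiv1\bmod\fP^{2\sigma}$. As $v_\fP(\alpha^{12z}-1)=\sigma$, the binomial theorem gives $n\equiv m\bmod p^\sigma$.

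By Lemma \ref{lem:primes}, the only factor of $\varepsilon$ divisible by $\fp$ is $\psi_{m_j}$, so $v_\fp(\varepsilon)=\sigma'$. Taylor's formula gives
$$X\equiv x_n+\varepsilon ny_n\bmod\varepsilon^2,\qquad Y\equiv y_n\bmod\varepsilon.$$
Thus $Y$ is a unit at $\fp$, and $\mu_j\equiv1+jn\equiv m_j\bmod\fp^\sigma$.

Finally write $m_j=kz$, so that $k\equiv1\bmod6$. Modulo $\fP^\sigma$ we have $\gamma^{kz}\equiv\gamma^z\equiv\zeta$ and $(\gamma^{kz}-\zeta)/(\gamma^z-\zeta)\equiv k$. Hence $[m_j]/[z]\equiv k^5$, which proves the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We impose the following conditions on an integral point of $\cV$, with the $e_i$ defined by \eqref{eq:ei}.
\begin{enumerate}
\item[(C1)] $(g)=(\Pi)$ as fractional ideals.
\item[(C2)] $(\psi_{e_i})=(\psi_{a_i})$ for each condition $e_i=a_i$ of $\Sigma$.
\item[(C3)] $g\equiv\Pi_z\bmod\fw(z)$ for the unknowns $z=e_3,\dots,e_r$.
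\item[(C4)] For $z=e_j$ with $j=1,2$, and for all $\fp\mid\fw(z)$, the inequality \eqref{eq:conj} holds and $v_\fp(\mu_j)\leq0$. Moreover
$$g\cdot\bigl(\mu_j^5/[m_j]\bigr)^{c_j}\equiv\Pi_z\bmod\fw(z).$$
\end{enumerate}
Since $\Pi$ need not be integral, we make one change of notation. Let $\Pi'$ be the product of the denominators of the blocks, raised to their weights, with each $e_i$ replaced by $m_i$. This is a regular function which vanishes at no integral point, and $\Pi'\Pi\in\OO$ by \eqref{eq:visible}. From now on we call the fifth coordinate of $\cV$ $g_0$, and in (C1)--(C4) we take $g$ to be the rational function $g_0/\Pi'$.

These conditions amount to a valuation condition $\Phi$. Indeed, by \eqref{eq:visible} the valuation of each $\psi_{\lambda e_i}$ and $x_{\lambda e_i}$ is the minimum of the valuations of two regular functions. After clearing denominators, each required inequality has the form $\min_av(f_a)\geq\min_bv(h_b)$, which is a conjunction of disjunctions. A requirement at the primes dividing an ideal $\fw$ is expressed by ``$v(\fw)\leq0$, or the requirement holds''. For \eqref{eq:conj} we use this with $\fw=\overline{\fw(z)}$. Clearing the denominator $Y$ is harmless by Lemma \ref{lem:index}. The functions $h_b$ are products of $g_0$, $\Delta$, $Y$, the numerators of the $\mu_j$, and functions which vanish at no integral point. Let $\cX$ be the smooth rational threefold given by Lemma \ref{lem:model}.

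(1) A point of $\cX(\OO)$ gives a point of $\cV(\OO)$ satisfying (C1)--(C4). By (C1) we have $g=\upsilon\Pi$ with $\upsilon\in\OO^\times$. By (C4) and Lemma \ref{lem:index}, the integer $m_j$ is a unit at the primes dividing $\fw(e_j)$, for $j=1,2$. The last claim of that lemma then turns (C3) and (C4) into \eqref{eq:test}. By Proposition \ref{prop:decode}, the conditions of types (a) and (c) hold. Taking norms in (C2) gives $|e_i|=|a_i|$, so $e_i=a_i$ as both are $1$ modulo $6$. Thus $\Sigma$ has a solution.

(2) Extend the special solution to $e_1,\dots,e_\nu$ by Lemma \ref{lem:encode}. Let $W$ be the product of $|e_1\cdots e_\nu|$ and the norms of $\fw(e_1)$ and $\fw(e_2)$. By the Chinese remainder theorem, choose a large $m\in M\Z$ such that $m_i\equiv e_i\bmod e_i^2$ for all $i$, and such that $m$ is divisible by every prime which divides $W$ but none of the $e_i$. As the $m_i$ are pairwise coprime, each $m_i/e_i$ is coprime to $12W$. Put $n=m+12W$. Then \eqref{eq:ei} returns the given $e_i$. Take $g_0=\Pi'\Pi$, so that $g=\Pi$. Conditions (C1)--(C3) hold.

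Let $z=e_j$ with $j\in\{1,2\}$, and use the notation of Lemma \ref{lem:index}. By Lemma~\ref{lem:primes}, the prime $p$ does not divide $z=x_{12\ell_j}^{2j}$. Hence $p\nmid m_j$, and $\sigma'=\sigma$. Since $p^\sigma\mid W/z$, we have
$$\alpha^{n-m}=(\alpha^{12z})^{W/z}\equiv1\bmod\fP^{2\sigma}.$$
So \eqref{eq:conj} holds by \eqref{eq:difference}, and (C4) follows from Lemma \ref{lem:index} and \eqref{eq:test}.

It remains to check non-vanishing. Clearly $g_0\neq0$. We have $\Delta\neq0$ by \eqref{eq:visible}, since $|m_1|>|e_1|$. For $j=1,2$ the ideal $\fw(e_j)$ is proper, and $Y$ and $\mu_j$ are units at its prime factors. Hence the point lifts to $\cX(\OO)$. \qed

\section{Application to Hilbert's tenth problem}\label{sec:H10}

\subsection{Defining squares}
Put $q=20!$. We shall make unknowns pairwise coprime by means of the following.

\begin{lemma}\label{lem:generic}
Let $P_1,\dots,P_k\in\Z[t]$ be distinct non-constant polynomials which are irreducible over $\Q$, with degrees summing to at most $18$. Assume that each $P_i$ is congruent to $1$ modulo $q/2$, and that its leading coefficient has no prime factor greater than $20$. Then for any $N\neq0$ there are arbitrarily large $t\in\Z$ such that the $P_i(t)$ are pairwise coprime and coprime to $N$.
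\end{lemma}
\begin{proof}
The $P_i$ are primitive and no two are proportional, so their resultants are non-zero. No prime less than $20$ divides any of their values. For each other prime dividing $N$ or a resultant, choose the residue of $t$ to avoid the at most $18$ roots of $P_1\cdots P_k$.
\end{proof}

Call a family of integers \emph{separated} if any two members are equal or coprime. We pass through an intermediate kind of system, depending on a parameter $a\geq1$. A \emph{linear system} has finitely many integer unknowns, which we call \emph{quantities}, and some of them are \emph{marked}. Its conditions have the forms
$$k+k'=k'',\qquad1+k\mid k'\quad(k\text{ marked}),\qquad k\neq0.$$
In addition, for three marked quantities $k_0,h_1,h_2$ it requires that $k_0=qa$, and that $1+h_1$ and $1+h_2$ be squares. By adding quantities, we may also use any homogeneous linear equation over $\Z$.

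In a \emph{solution}, we require all quantities to be multiples of $6$, and the numbers $1+k$, for $k$ marked, to be separated. A solution is \emph{$(A,M)$-special} if all quantities are multiples of $q$, these numbers $1+k$ are coprime to $M$, and $1+h_1$ and $1+h_2$ are distinct and have the form required of $e_1$ and $e_2$ in Definition \ref{def:system}.

\begin{proposition}\label{prop:linear}
Let $\mathcal A$ be a recursively enumerable set of positive integers. There is a linear system with the following properties.
\begin{enumerate}
\item If it has a solution with parameter $a$, then $a\in\mathcal A$.
\item If $a\in\mathcal A$, then it has an $(A,M)$-special solution for every admissible $A$ and every $M$ coprime to $1+qa$.
\end{enumerate}
\end{proposition}
\begin{proof}
Every recursively enumerable set is Diophantine \cite{Mat}. Hence there is a finite system of equations of the forms
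$$z_i=1,\qquad z_i+z_j=z_l,\qquad z_i=z_j^2$$
which has an integer solution with $z_0=a$ if and only if $a\in\mathcal A$. After adjoining enough repeated squares of each unknown, we may assume that every solution in $q^{-1}\Z$ is integral. We use quantities $k_i$ and $k_i'$, which stand for $qz_i$ and its square, and rewrite the three kinds of equation as
\begin{equation}\label{eq:scaled}
k_i'=qk_i\text{ and }k_i\neq0,\qquad k_i+k_j=k_l,\qquad qk_i=k_j'.
\end{equation}
For each $i$ we add three pairs of quantities $(u_-,u_-')$, $(u_0,u_0')$, $(u_+,u_+')$, with
\begin{equation}\label{eq:second}
u_\pm=u_0\pm k_i,\qquad2k_i'=u_+'+u_-'-2u_0'.
\end{equation}
We also add two quantities $s,s'$, with
\begin{equation}\label{eq:s}
s\neq0,\qquad h_1=2s+s',\qquad4h_2=4s+s',\qquad1+js\mid s+js'\quad(j=2,3,4).
\end{equation}
Finally, for each pair $(u,u')$ we require
\begin{equation}\label{eq:u}
1+ju\mid s\quad(j=2,3,4),\qquad1+4u'\mid s,\qquad1+s+u\mid s+s'-u-u'.
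\end{equation}
The marked quantities are $k_0,h_1,h_2$ and those which occur in the moduli.

(1) Write $1+h_j=p_j^2$ with $p_j\geq0$. Then $(2p_2)^2-p_1^2=2s+3\neq0$, so $p_1\leq|s|+2$. Hence $s'-s^2=p_1^2-(1+s)^2$ has absolute value at most $(|s|+2)^2$. We have $s+js'\equiv j(s'-s^2)\bmod1+js$. The three moduli in \eqref{eq:s} are distinct, hence pairwise coprime, so their product divides $s'-s^2$. This product has absolute value at least $6|s|^3$, and $|s|\geq6$. Therefore $s'=s^2$.

In the same way \eqref{eq:u} gives $|s|\geq6|u|^3$ and $|s|\geq3|u'|$. As $6\mid u$ and $|s|\geq6$, it follows that $|1+s+u|>|u^2-u'|$. But $s+s^2\equiv u+u^2\bmod1+s+u$, so $1+s+u$ divides $u^2-u'$. Thus $u'=u^2$. Now \eqref{eq:second} gives $k_i'=k_i^2$, and by \eqref{eq:scaled} the numbers $z_i=k_i/q$ solve the original system. So $a\in\mathcal A$.

(2) Take $k_i=qz_i$ for an integer solution, and let each primed quantity be the square of the unprimed one. For each $i$ in turn put $u_0=qt$, and apply Lemma~\ref{lem:generic} to the distinct polynomials among
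$$1+u,\quad1+2u,\quad1+3u,\quad1+4u,\quad1+4u^2\qquad(u=u_-,u_0,u_+).$$
We choose $t$ so that all three values of $u$ exceed $1$, and the values of these polynomials are coprime to each other, to $M(1+qa)$, and to all values chosen before. Each $1+u$ is then coprime to $M$ and to $1+k$ for every marked $k$ fixed so far.

Write $s=2\tau$. For the remaining marked $k$, the number $1+k$ is one of
$$1+j\tau\quad(j=1,2,4,6,8),\qquad1+u+2\tau,$$
or its square. Distinct polynomials in this list have non-zero resultant and coprime constant terms. So the required coprimality holds once $\tau$ is divisible by these resultants, by $qM(1+qa)$, and by all earlier values.

We take $\tau=x_{12\ell}^2-1$, where $\ell=N!$ and $N$ is large. As $\alpha$ is a unit, any given non-zero integer divides $\tau$ when $N$ is large enough. Since $1+2\tau=x_{24\ell}$, we have
$$1+h_1=x_{24\ell}^2,\qquad1+h_2=x_{12\ell}^4.$$
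These are distinct, odd, and of the required form with $(\ell_1,\ell_2)=(2\ell,\ell)$. For an odd prime $p\leq N$, the order of $\alpha$ modulo $p$ divides $p-1$, $p+1$ or $2p$, hence divides $12\ell$. So $1+h_j\equiv1\bmod p$, and $1+h_j$ is coprime to $\ell_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:H10}}
We first remove the linear equations.

\begin{lemma}\label{lem:midpoint}
Let $e,e',w\equiv1\bmod6$ be separated. Then $e+e'=2w$ if and only if
$$e\mid2w-e',\qquad e'\mid2w-e,\qquad w\mid e+e'.$$
\end{lemma}
\begin{proof}
The equation clearly implies the divisibilities. Assume these. If two of the three numbers are equal, then they and the third divide each other, so all three are equal. Otherwise they are pairwise coprime and $ee'w\mid e+e'-2w$. At least two of them have absolute value $5$ or more, so $|ee'w|>4\max(|e|,|e'|,|w|)$. Hence $e+e'-2w=0$.
\end{proof}

By Dirichlet's theorem, the recursive set $\{a\geq1:1+qa\text{ is prime}\}$ is infinite. Let $\mathcal A$ be a recursively enumerable subset of it which is not recursive, and take the linear system of Proposition \ref{prop:linear}. We convert it into a divisibility system.

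Take one unknown with prescribed value $1$, and one unknown $1+k$ for each marked quantity $k$. Among these, $1+k_0$ has prescribed value $1+qa$, and $e_j=1+h_j$ for $j=1,2$. For each unmarked quantity $k$ take two new unknowns with difference $k$. Every quantity is now a difference of two unknowns, so the conditions $1+k\mid k'$ are of type (a).

A relation $\sum_{i=1}^n(w_i-w_i')=0$ between unknowns is expressed by new unknowns $t_i,t_i'$, for $i\in\Z/n\Z$, subject to
$$w_i+t_{i-1}=2t_i'=w_i'+t_i.$$
We write these equations as conditions of type (a), using Lemma \ref{lem:midpoint}. With $n=3$ this expresses $k+k'=k''$. To express $k\neq0$, apply it with $n=4$ to the identity $k+k_0-k-k_0=0$, and call the pairs $\{t_0,t_1\}$ and $\{t_2,t_3\}$ \emph{protected}. If both pairs are coprime and $k=0$, then all four $t_i$ equal $1$, which contradicts $t_2-t_1=k_0\neq0$. We also protect the pair $\{e_1,e_2\}$.

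Let $\Sigma_1(a),\dots,\Sigma_N(a)$ be all the divisibility systems obtained from this one by identifying some of the unknowns, without identifying any protected pair. Their shapes do not depend on $a$. A solution of any of them gives separated values for the original unknowns, with the protected pairs coprime. It therefore gives a solution of the linear system, and so $a\in\mathcal A$.

Conversely, let $a\in\mathcal A$ with $1+qa$ coprime to $M$, and take an $(A,M)$-special solution of the linear system. Represent each unmarked quantity $k$ by the pair $(1+qt+k,\,1+qt)$, and then take $t_0=1+qt$ in each relation, with a new $t$ each time. Each step introduces at most $8$ linear polynomials in $t$, to which Lemma \ref{lem:generic} applies. So we can make all the values separated and coprime to $M$. The protected pairs have distinct values. Identifying the unknowns with equal values, we obtain an $(A,M)$-special solution of some $\Sigma_i(a)$.

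Now choose an admissible $A$ which is large enough for all $N$ shapes in Theorem~\ref{thm:main}, and let $M$ be the product of the $N$ integers which it provides. Let $\cX_i(a)$ be the threefold attached to $\Sigma_i(a)$. For every $a$ such that $1+qa$ is a prime not dividing $M$, we have shown that
$$a\in\mathcal A\iff\cX_i(a)(\OO)\neq\emptyset\text{ for some }i\leq N.$$
An algorithm for the existence of integral points on smooth rational threefolds would thus make $\mathcal A$ recursive, which is a contradiction. \qed

\begin{thebibliography}{ABHS}

\bibitem[ABHS]{ABHS} L.~Alp\"oge, M.~Bhargava, W.~Ho and A.~Shnidman, \emph{Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field}, arXiv:2501.18774.

\bibitem[Bel]{Bel} A.~P.~Bel'tyukov, \emph{Decidability of the universal theory of natural numbers with addition and divisibility}, Zap. Nauchn. Sem. LOMI \textbf{60} (1976), 15--28.

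\bibitem[BM]{BM} E.~Bierstone and P.~D.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[Den]{Denef} J.~Denef, \emph{Hilbert's tenth problem for quadratic rings}, Proc. Amer. Math. Soc. \textbf{48} (1975), 214--220.

\bibitem[DL]{DL} Y.~Ding and J.~Li, \emph{An AI proof of 18-variable undecidability for Diophantine equations over $\Z[i]$}, arXiv:2606.12776.

\bibitem[Jon]{Jones} J.~P.~Jones, \emph{Universal Diophantine equation}, J. Symbolic Logic \textbf{47} (1982), 549--571.

\bibitem[Kos]{Kos} N.~K.~Kosovski\u{\i}, \emph{On solutions of systems consisting both of word equations and of word length inequalities}, Zap. Nauchn. Sem. LOMI \textbf{40} (1974), 24--29.

\bibitem[KP]{KP} P.~Koymans and C.~Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, arXiv:2412.01768.

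\bibitem[Lip]{Lip} L.~Lipshitz, \emph{The Diophantine problem for addition and divisibility}, Trans. Amer. Math. Soc. \textbf{235} (1978), 271--283.

\bibitem[Mat]{Mat} Yu.~Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, Cambridge, MA, 1993.

\bibitem[MR]{MR} Yu.~Matiyasevich and J.~Robinson, \emph{Reduction of an arbitrary Diophantine equation to one in 13 unknowns}, Acta Arith. \textbf{27} (1975), 521--553.

\bibitem[MS]{MS} Yu.~Matiyasevich and Z.-W.~Sun, \emph{Undecidability on Diophantine equations over $\Z[i]$ with 20 unknowns}, to appear.

\bibitem[Sun1]{Sun11} Z.-W.~Sun, \emph{Further results on Hilbert's tenth problem}, Sci. China Math. \textbf{64} (2021), 281--306.

\bibitem[Sun2]{SunK} Z.-W.~Sun, \emph{On Diophantine equations over the integer rings of quadratic fields}, arXiv:2608.03992.

\bibitem[Sun3]{SunQ} Z.-W.~Sun, \emph{27 unknowns for Hilbert's tenth problem over the rationals}, arXiv:2610.20691.

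\bibitem[Zha]{Zhang} G.-R.~Zhang, \emph{13 unknowns over quadratic integer rings and Lucas congruences}, arXiv:2608.30389.

\end{thebibliography}
\end{document}
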